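\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\fn}{\mathfrak n}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dia}{\operatorname{Diam}}

\begin{document}
\title{Distances in critical long-range percolation on all\\ transitive graphs of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a transitive graph whose balls have volume of order $r^d$. We add an edge between two vertices at distance $r$ with probability of order $r^{-2d}$. If this probability is $(\beta+O(\eps(r)))r^{-2d}$ with $\sum_k\eps(2^k)<\infty$, we show that distances and diameters in the new graph grow like $r^\theta$ up to constants, where $0<\theta<1$. The condition on $\eps$ is sharp. For an arbitrary invariant kernel of order $r^{-2d}$, we show that distances, diameters and their expectations are all comparable to one deterministic function of $r$. This extends a theorem of B\"aumler for the Euclidean kernel on $\Z^d$. We assume neither reflection symmetry nor self-similarity.
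\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an infinite, connected, locally finite, vertex-transitive graph of polynomial growth, with metric $\dist$. Its balls satisfy $|B_r(x)|\asymp r^d$ for an integer $d\ge1$. By a \emph{critical kernel} we mean a symmetric function $p$ from pairs of distinct vertices to $[0,1]$ that is invariant under some transitive group of automorphisms, equals $1$ on $E$, and satisfies
\[
p(x,y)\asymp \dist(x,y)^{-2d}.
\]
Each pair $\{x,y\}$ is declared open with probability $p(x,y)$, independently. We write $D$ for the distance in the graph of open pairs, $D_A$ for the distance using only vertices of $A$, and $\dia(A)=\max_{x,y\in A}D_A(x,y)$. For two families of random variables, $X\approx_P Y$ means that the ratios $X/Y$ are tight in $(0,\infty)$.

For $G=\Z^d$ and $p(x,y)=\beta\|x-y\|_2^{-2d}+O(\|x-y\|_2^{-2d-1})$, B\"aumler \cite[Theorems 1.1 and 7.1]{B1} proved that distances and diameters at scale $r$ are $\approx_P r^\theta$ for some $\theta\in(0,1)$. The case $d=1$ is due to Ding and Sly \cite{DS}. The proof in \cite{B1} rests on two special features of the Euclidean kernel. Reflections and permutations of the coordinates allow different directions to be compared, and an exact self-similarity allows different scales to be compared. The first feature is lost for a general kernel on $\Z^2$. The second is lost for a general nilpotent group, which has no dilations. We show that neither is needed.

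\subsection{Main results}

\begin{theorem}\label{thm:power}
For every $G$ as above and every $\beta>0$ there is $\theta=\theta(G,\beta)\in(0,1)$ with the following properties. Let $p$ be a critical kernel and let $\eps:(0,\infty)\to[0,\infty)$ be nonincreasing. Write $r=\dist(x,y)\geq 1$.
\begin{itemize}
\item[(a)] If $|r^{2d}p(x,y)-\beta|\le\eps(r)$ and $\sum_{k\ge0}\eps(2^k)<\infty$, then
\[
r^\theta\approx_P D(x,y)\approx_P\E D(x,y)\approx_P\dia(B_r(x))\approx_P\E\dia(B_r(x)).
\]
\item[(b)] Let $\eps(r)\to0$ and $\sum_{k\ge0}\eps(2^k)=\infty$. If $r^{2d}p(x,y)=\beta+\eps(r)$ for large $r$, then $\E D(x,y)=r^{\theta+o(1)}$ but $r^{-\theta}\E D(x,y)\to0$. With $\beta-\eps(r)$ in place of $\beta+\eps(r)$, the exponent is again $\theta$ but $r^{-\theta}\E D(x,y)\to\infty$.
\item[(c)] Let $G$ be a Cayley graph of $\Z^d$. Let $f:\R^d\setminus\{0\}\to(0,\infty)$ be even, locally H\"older continuous and homogeneous of degree $-2d$. If $p$ is translation invariant and $|p(x,y)/f(x-y)-1|\le\eps(r)$ with $\sum_{k\ge0}\eps(2^k)<\infty$, then the conclusion of (a) holds with an exponent $\theta(f)\in(0,1)$.
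\end{itemize}
\end{theorem}

The theorem of \cite{B1} is the case $f(x)=\beta\|x\|_2^{-2d}$, $\eps(r)=C/r$ of part (c). By (b), a pure power law requires some regularity of the kernel. The other conclusions require none.

\begin{theorem}\label{thm:all}
For every $G$ and every critical kernel there are a nondecreasing function $\phi\geq 1$, exponents $0<\theta_-\le\theta_+<1$ and constants $c,C>0$ such that
\begin{equation}\label{eq:growth}
c(R/r)^{\theta_-}\le\phi(R)/\phi(r)\le C(R/r)^{\theta_+}\qquad(1\le r\le R),
\end{equation}
and, whenever $r=\dist(x,y)\ge1$ and $u>0$,
\[
\p\big(D(x,y)\le u\phi(r)\big)\le Cu^d,\qquad \p\big(\dia(B_r(x))\ge u\phi(r)\big)\le Ce^{-cu}.
\]
In particular $D(x,y)$, $\dia(B_r(x))$ and their expectations are all $\approx_P\phi(r)$.
\end{theorem}

The invariance of $p$ cannot be dropped; see Example \ref{ex}. We do not compute $\theta$, and we do not address scaling limits.

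\subsection{The continuous model}\label{sec:model}

The proofs take place on a simply connected nilpotent Lie group $N$ of class $\nu$, which we identify with its Lie algebra $\fn$ through the exponential map. Write $\fn=\fn_1\oplus\dots\oplus\fn_\nu$, where $\fn_i\oplus\dots\oplus\fn_\nu$ is the $i$-th term of the lower central series. Let $\delta_t$ multiply $\fn_i$ by $t^i$, and put $\|x\|=\max_i\|x_i\|_2^{1/i}$. Lebesgue measure $\mu$ is a bi-invariant Haar measure.

Fix a left-invariant geodesic metric $\dist(x,y)=|x^{-1}y|$ that induces the topology of $N$, with closed balls $B_r(x)$. By Guivarc'h's theorem \cite{Gu}, $1+|x|\asymp1+\|x\|$. Hence $\mu(B_r(x))\asymp r^d$ for $r\ge1$, where $d=\sum_i i\dim\fn_i$. By the Baker--Campbell--Hausdorff formula, the $\fn_i$-component of $xy-x-y$ is a polynomial of weighted degree at most $i$ in the components of index less than $i$. For $u$ in a bounded set, the $\fn_i$-component of $y^{-1}uy$ is thus $O((1+\|y\|)^{i-1})$, and so
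\begin{equation}\label{eq:conj}
|y^{-1}uy|\le C(1+|y|)^{1-1/\nu}.
\end{equation}

A symmetric measurable function $J$ on $N\times N$ is \emph{admissible} if it is invariant under left translation by a cocompact subgroup $\Gamma$, vanishes when $\dist(x,y)\le1$, and satisfies $J(x,y)\asymp\dist(x,y)^{-2d}$ otherwise. Let $\cE$ be the Poisson process of unordered pairs, called \emph{edges}, with intensity $J(x,y)\mu(dx)\mu(dy)$. A \emph{path} is a sequence of distinct points in which consecutive points either form an edge or are at distance at most $1$. Steps of the second kind are \emph{unit steps}. As on $G$, we let $D$ and $D_A$ be the least number of steps.

\begin{lemma}\label{lem:reduce}
Given $G$ and a critical kernel, there are $N$, an admissible $J$, a quasi-isometry $\pi:V\to N$ and a coupling of the two models with the following property. Each step in either model can be imitated in the other by a bounded number of steps that stay within bounded distance of its endpoints. In particular $1+D(x,y)\asymp1+D(\pi x,\pi y)$.
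\end{lemma}

\begin{proof}
By Trofimov's theorem \cite{Tr,TT}, $\operatorname{Aut}(G)$ has a normal subgroup $K$ with finite orbits such that the group induced on $\bar G=G/K$ is finitely generated, virtually nilpotent, and has finite vertex stabilizers. The image of the transitive group preserving $p$ therefore contains a torsion-free nilpotent subgroup $\Gamma$ of finite index. It acts freely on the vertices of $\bar G$, with finitely many orbits.

Choosing orbit representatives gives a map $\pi:V\to\Gamma$ whose fibres have bounded diameter and a common size $n_0$. Fix a vertex $o$ of $\bar G$ and put $\varrho(\gamma)=\dist_{\bar G}(o,\gamma o)$. Paths in $\bar G$ lift to $G$, so
\begin{equation}\label{eq:orbit}
\dist(x,y)=\varrho\big(\pi(x)^{-1}\pi(y)\big)+O(1).
\end{equation}
By Malcev's theorem \cite[Chapter II]{Ra}, $\Gamma$ is a cocompact lattice in a simply connected nilpotent Lie group $N$. Give $N$ a left-invariant Riemannian metric and let $\Omega$ be a bounded fundamental domain. For $x\in\gamma\Omega$ and $y\in\gamma'\Omega$, with $\varrho(\gamma^{-1}\gamma')$ above a large constant, put
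\begin{equation}\label{eq:J}
J(x,y)=-\mu(\Omega)^{-2}\sum_{\pi(u)=\gamma,\ \pi(w)=\gamma'}\log(1-p(u,w)).
\end{equation}
For the other pairs at distance more than $1$ put $J=1$. Then $J$ is admissible. We can couple the models so that two distant fibres are joined by an open pair exactly when the two corresponding cells are joined by an edge. All other steps have bounded length.
\end{proof}

\subsection{Notation}

From now on we work in the continuous model unless $G$ is mentioned. Constants $c,C$ depend on $J$ only through $\Gamma$ and the constants in $J\asymp\dist^{-2d}$. An \emph{$r$-net} of a set is a maximal subset whose points are more than $r$ apart. We write $\|X\|_\psi=\inf\{a>0:\E e^{|X|/a}\le2\}$ and use the standard bound
\[
\Big\|\max_{i\le n}|X_i|\Big\|_\psi\le C\log(1+n)\max_{i\le n}\|X_i\|_\psi .
\]
For Poisson processes we use the Mecke formula, the Markov property at stopping sets, and Harris' inequality, by which increasing events are positively correlated \cite{LP}. We also use the BK inequality \cite{vdB}: the probability that several increasing events occur on disjoint sets of edges is at most the product of their probabilities.

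\subsection{Related work}

Graph distances for kernels of order $\|x-y\|^{-s}$ on $\Z^d$ were studied in \cite{BB,CGS}. They are polylogarithmic for $d<s<2d$ \cite{Bi,BK} and linear for $s>2d$ \cite{Be}. For the Euclidean kernel with $s=2d$, the exponent is continuous and strictly decreasing in $\beta$ \cite{B2}, and the self-similar model has a unique scaling limit \cite{DFH}. The volume growth exponent was found in \cite{B3}, also for kernels that are merely asymptotic to the Euclidean one. On transitive graphs of polynomial growth, Moreno Alonso and Komj\'athy \cite{MK1,MK2} study finite clusters and locality in the supercritical phase.

Several ingredients below are borrowed. Cutting a path at its long edges and applying the BK inequality goes back to \cite{Tra,Bi2}. Working at scales where the expected distance grows regularly is an idea of \cite{DS}. Dyadic chaining, sub- and supermultiplicativity, and the repair of a geodesic after a change of kernel all appear in \cite{DS,B1}. Lemma \ref{lem:rare} is in the spirit of greedy lattice animals \cite{CGGK}. The map in Section \ref{sec:map} is an instance of the F{\o}lner tiling couplings of Delabie, Koivisto, Le Ma\^itre and Tessera \cite{DKLT}; for couplings between nilpotent groups see also \cite{DLT}. The appendix follows \cite{Pa,BL}.

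The main new steps are Lemma \ref{lem:annulus}, which uses commutators in place of reflections, and Proposition \ref{prop:transfer}, which carries distance estimates between $N$ and its asymptotic cone. These two spaces need not be quasi-isometric.

\section{Upper bounds on distances}

In this section we define the function $\phi$ and bound distances from above in terms of it. Put
\[
D^\circ(x,y)=D_{B_{\dist(x,y)}(x)}(x,y),\qquad \phi(r)=\sup_{\dist(x,y)\le r}\E D^\circ(x,y).
\]
Then $\phi$ is nondecreasing and $1\le\phi(r)\le r+1$ for $r>0$.

\begin{lemma}\label{lem:tail}
If $\dist(x,y)\le r$, then $\|D^\circ(x,y)\|_\psi\le C\phi(r)$.
\end{lemma}

\begin{proof}
Let $q(k)=\sup_{\dist(x,y)\le r}\p(D^\circ(x,y)>k)$. For $k\geq 1$, let $A_k$ be the compact set of points reached from $y$ in at most $k$ steps inside $B_{\dist(x,y)}(x)$. It is determined by the edges that touch $A_{k-1}$.

Suppose $x\notin A_k$, and let $y'$ be a point of $A_k$ closest to $x$. From any point of $A_{k-1}$ we can take a unit step towards $x$. Hence $A_{k-1}$ does not meet $B_{\dist(x,y')}(x)$, and the edges inside this ball are unexplored. Since $D^\circ(x,y)\le k+D^\circ(x,y')$, we get $q(k+l)\le q(k)q(l)$. Finally $q(\lceil2\phi(r)\rceil)\le1/2$ by Markov's inequality.
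\end{proof}

\begin{lemma}\label{lem:sub}
There is $\theta_+\in(0,1)$ such that $\phi(R)\le C(R/r)^{\theta_+}\phi(r)$ for $0<r\le R$.
\end{lemma}

\begin{proof}
Let $10\le\rho=\dist(x,y)\le10r$, and let $y=x_0,\dots,x_{10}=x$ be equally spaced on a geodesic. Then $D^\circ(x,y)\le\sum_iD^\circ(x_{i+1},x_i)$. With probability at least $c$ there is an edge from some $z\in B_{\rho/10}(x_1)$ to some $z'\in B_{\rho/10}(x_9)$. In that case
\[
D^\circ(x,y)\le D^\circ(x_1,y)+D^\circ(x_1,z)+1+D^\circ(x_9,z')+D^\circ(x,x_9).
\]
Such edges have length at least $3\rho/5$, while the distances on the right in both bounds use only edges of length at most $\rho/5$. By independence, $\phi(10r)\le\max\{10,(10-5c)\phi(r)\}$. Now iterate.
\end{proof}

Define $Y(x,r)=\sup_{y\in B_r(x)}D_{B_{2r}(x)}(x,y)$.

\begin{lemma}\label{lem:chain}
For $r\ge1$ we have $\|Y(x,r)\|_\psi\le C\sum_{0\le j\le\log_2r}(1+j)\phi(2^{-j}r)$.
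\end{lemma}

\begin{proof}
Take $2^{-j}r$-nets $Z_j$ of $B_r(x)$, with $Z_0=\{x\}$, until the mesh is below $1$. They have at most $C2^{jd}$ points. Join each $z'\in Z_{j+1}$ to a closest $z\in Z_j$, at cost $D^\circ(z,z')$. By Lemma \ref{lem:tail} the largest cost at level $j$ has norm at most $C(1+j)\phi(2^{-j}r)$. Every point of $B_r(x)$ is within a unit step of the last net.
\end{proof}

\section{Lower bounds on distances}

The function $\phi$ measures the slowest direction, for paths confined to a ball. In this section we show that unconfined paths in the fastest direction are shorter by at most a constant factor.

\subsection{Counting long edges}

Let $v(t)=\sup_x\E\,\mu\{y:D(x,y)+1\le t\}$. This is $0$ for $t<2$, and at most $C^t$ by the Mecke formula. Put $\sigma=1/\theta_+>1$ and, for $t\ge2$,
\[
\cR(t)=\max_{k\in\Z,\ 2\le k\le t}v(k)^{1/d}(t/k)^\sigma .
\]
Then $\cR(t)/t^\sigma$ is nondecreasing, $\cR(t)\ge ct$, and
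\begin{equation}\label{eq:env}
v(s)\le\cR(t)^d(s/t)^{\sigma d}\qquad(s\le t).
\end{equation}
An integer $t\ge2$ is a \emph{record} if $\cR(t)^d=v(t)$. The maximum defining $\cR(t)$ is always attained at a record.

Consider a path from $x$ with at most $t$ points and at least $j$ edges longer than $h$. Cut it at the first $j$ such edges, and round the number of points of each piece up to a multiple of $t/j$. We have $\int_{\dist(x,y)>h}J(x,y)\mu(dy)\le Ch^{-d}$. So the Mecke formula and the BK inequality show that such a path exists with probability at most
\begin{equation}\label{eq:count}
(Ch^{-d})^j\sum_{\substack{m_1,\dots,m_j\ge1\\ m_1+\dots+m_j\le2j}}\ \prod_{i=1}^jv\big(\min\{t,m_it/j\}\big).
\end{equation}
The sum has at most $4^j$ terms, and $\prod_im_i\le2^j$ in each of them.

\begin{lemma}\label{lem:R}
Let $t\ge2$.
\begin{itemize}
\item[(a)] $\p\big(D(x,B_{L\cR(t)}(x)^c)+1\le t\big)\le CL^{-d}$ for all $x$ and $L>0$.
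\item[(b)] $\cR(2t)\le C\cR(t)$.
\item[(c)] If $t$ is a record and $\cR(t)\ge C$, then $\p\big(D(x,B_{c_0\cR(t)}(x)^c)\le t\big)\ge c_0$ for some $x$, where $c_0>0$ is a constant.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ be large. Call a path \emph{wild} if, for some $j\ge1$, it has $j$ edges longer than $h_j=L\cR(t)j^{-\sigma}$. A path with at most $2t$ points that is not wild travels a distance at most $2t+\sum_jh_j\le CL\cR(t)$. By \eqref{eq:env} and \eqref{eq:count}, a wild path from $x$ with at most $t$ points exists with probability at most $\sum_{j\geq 1}(CL^{-d})^j$. This proves (a).

Now let $t'\in\{t,2t\}$. We bound the expected measure of the set of endpoints of wild paths from $x$ with at most $t'$ points. The computation is the same, with $j+1$ pieces. We bound the contribution of the largest piece by $v(t')$; there are $j+1$ choices for its position. The other pieces have at most $t$ points, so \eqref{eq:env} applies to them. This gives
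\[
\E\,\mu\{y\notin B_{CL\cR(t)}(x):D(x,y)+1\le t'\}\le CL^{-d}v(t')\le v(t')/4
\]
for a fixed large $L$. With $t'=2t$ we get $v(2t)\le C\cR(t)^d$, hence (b).

For (c), take $t'=t$ and choose $x$ such that $\E\,\mu\{y:D(x,y)+1\le t\}\ge\frac34\cR(t)^d$. For small $c_0$, at least $\frac14\cR(t)^d$ of this expected measure lies in $B_{CL\cR(t)}(x)\setminus B_{c_0\cR(t)}(x)$. That set has measure at most $C\cR(t)^d$, so it is reached with probability bounded below.
\end{proof}

By (b) there is $\theta_-\in(0,\theta_+]$ such that
\begin{equation}\label{eq:Rdouble}
\cR(t)\le C(t/s)^{1/\theta_-}\cR(s)\qquad(2\le s\le t).
\end{equation}

\subsection{Crossing an annulus}

Put $\kappa=\theta_-/2$. A scale $r\ge1$ is \emph{regular} if $\phi(\rho)\le2(\rho/r)^\kappa\phi(r)$ for all $\rho\in[1,r]$.

\begin{lemma}\label{lem:annulus}
There are $\eps,\eta\in(0,1)$ and $r_0$ such that, for every regular $r\ge r_0$ and every $x$,
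\[
\p\big(D(B_{\eps r}(x),B_r(x)^c)>\eps\phi(r)\big)\ge\eta .
\]
\end{lemma}

If the annulus is almost always crossed quickly, then some fixed displacements are cheap. We use them to move two given points, side by side, to many different places. At one of these places an edge joins the two. This makes all displacements cheap, which contradicts the definition of $\phi$.

\begin{proof}
Suppose the inequality fails for some $x$ and $r$. We will choose integers $j$ and $L\ge2$, and then $\eps$, $\eta$ and $r_0$, in this order. The constants $c,C$ do not depend on these choices. We take $r_0$ so large that $\eps r$ exceeds a large constant as well as $Cr^{1-1/\nu}$.

\smallskip\noindent\emph{Step 1: cheap displacements.} We claim that for each $\rho\in[2\eps r,r]$ there is $y$ with $\rho-\eps r\le|y|\le\rho$ and
\begin{equation}\label{eq:cheap}
\E D_{B_{4\rho}(z)}(z,zy^{\pm1})\le C\eps^\kappa\phi(r)\qquad\text{for all }z\in N.
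\end{equation}
Let $Z$ be an $\eps r$-net of $\{y:\rho-\eps r\le|y|\le\rho\}$, so that $|Z|\le C\eps^{-d}$. For $y\in Z$ define the increasing event
\[
H_y=\big\{D_{B_\rho(x)}(B_{\eps r}(x),B_{\eps r}(xy))\le\eps\phi(r)\big\}.
\]
With probability at least $\exp(-C\eps^{-d})$ no edge joins $B_{\rho-\eps r}(x)$ to $B_\rho(x)^c$. If in addition no $H_y$ occurs, then the event in the lemma occurs. By Harris' inequality,
\[
\exp(-C\eps^{-d})\prod_{y\in Z}\p(H_y^c)<\eta .
\]
So if $\eta$ is small enough, some $y\in Z$ has $\p(H_y^c)\le\eps^2$.

Given $z$, choose $\gamma\in\Gamma$ such that $\gamma x=zu$ with $|u|\le C$. By \eqref{eq:conj}, $\dist(zy,\gamma xy)=|y^{-1}uy|\le\eps r$. On the translate of $H_y$ by $\gamma$ we therefore have
\[
D_{B_{3\rho}(z)}(z,zy)\le Y(z,2\eps r)+\eps\phi(r)+Y(zy,2\eps r).
\]
By Lemma \ref{lem:chain} and regularity, the right side has mean at most $C\eps^\kappa\phi(r)$. On the complement we use $D^\circ(z,zy)$. By Cauchy--Schwarz and Lemma \ref{lem:tail} it contributes at most $C\eps\phi(r)$. This proves \eqref{eq:cheap} for $y$, and reversing the path proves it for $y^{-1}$.

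\smallskip\noindent\emph{Step 2: cheap displacements that are nearly central.} Put $M_{\nu+1}=1$ and $M_i=(LM_{i+1})^{3d}$ for $1\le i\le\nu$. Let $4\eps r\le s\le r/M_1$. A \emph{letter} is an element of length at most $s$, or an element $y^{\pm1}$ given by Step 1 with $\rho\le M_1s$. A \emph{family of level $i$} is a sequence $y_1,\dots,y_{M_i}$ in the $i$-th term of the lower central series such that each $y_a$ is a product of at most $4^i$ letters and
\[
(a-\tfrac14)s\le|y_a|\le as .
\]

Step 1 gives a family of level $1$. Suppose a family of level $i$ satisfies $|y_a^{-1}hy_ah^{-1}|\ge M_{i+1}s$ for some $a$ and some $h$ with $|h|\le s$. Move $h$ to the identity along a geodesic. The length of the commutator then takes every value in $[0,M_{i+1}s]$, and we obtain a family of level $i+1$. This is impossible for $i=\nu$, when the $y_a$ are central. Hence there is a family of some level $i\le\nu$ such that $|y_a^{-1}hy_a|\le2M_{i+1}s$ for all $a$ and all $|h|\le s$. An element of length at most $Ls$ is a product of $L$ such $h$. Thus
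\begin{equation}\label{eq:parallel}
\dist(zy_a,z'y_a)\le2LM_{i+1}s\qquad\text{whenever }\dist(z,z')\le Ls .
\end{equation}

\smallskip\noindent\emph{Step 3: a recursion.} Put $\Lambda=4^{\nu+2}M_1$ and
\[
g(\ell)=\sup_{\dist(z,z')\le\ell}\E D_{B_{\Lambda\ell}(z)}(z,z'),
\]
so that $1\le g\le\phi$. Fix $z,z'$ with $\dist(z,z')\le Ls$, and let $U=B_{\Lambda Ls}(z)$. Call a pair $\{w,w'\}$ a \emph{bridge} if $w\in B_{s/4}(zy_a)$ and $w'\in B_{s/4}(z'y_a)$ for some $a$. For a fixed bridge, following the letters of $y_a$ from $z$ and from $z'$ gives
\[
\E\big[D_U(z,w)+D_U(w',z')\big]\le C\big(g(s)+\eps^\kappa\phi(r)\big).
\]
The balls $B_{s/4}(zy_a)$ are disjoint. By \eqref{eq:parallel}, the number $X$ of bridges in $\cE$ is Poisson with mean
\[
m\ge cM_i(LM_{i+1})^{-2d}\ge cL .
\]
On $\{X\ge m/2\}$ we have
\[
D_U(z,z')\le1+\frac2m\sum_{\text{bridges }\{w,w'\}\in\cE}\big(D_U(z,w)+D_U(w',z')\big).
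\]
We take expectations with the Mecke formula, using that an added edge does not increase $D_U$. The event $\{X<m/2\}$ has probability at most $e^{-cL}$, and there we use $D^\circ(z,z')$ and Cauchy--Schwarz. Altogether
\begin{equation}\label{eq:rec}
g(Ls)\le C\big(g(s)+\eps^\kappa\phi(r)+e^{-cL}\phi(r)\big).
\end{equation}

\smallskip\noindent\emph{Step 4: the contradiction.} Put $\ell=r/(L\Lambda)$. Consider a geodesic from a boundary point of a ball of radius at most $r$ to its centre. Its initial piece of length $r/L$ can be crossed inside the ball at mean cost at most $\phi(r/L)$. The rest splits into at most $L\Lambda$ pieces of length at most $\ell$, and the balls of radius $\Lambda\ell=r/L$ around their endpoints lie in the big ball. Hence
\[
\phi(r)\le\phi(r/L)+L\Lambda g(\ell).
\]
Here $L\Lambda=CL^b$ with $b=b(d,\nu)$. If $4\eps r\le\ell L^{-j}$, we can apply \eqref{eq:rec} $j$ times. Regularity then gives
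\[
1\le2L^{-\kappa}+C^{j+1}L^b\big(L^{-j\kappa}+\eps^\kappa+e^{-cL}\big).
\]
This is false if $j>b/\kappa$, then $L$ is large, and then $\eps$ is small.
\end{proof}

\subsection{Comparing volume and distance}

\begin{proposition}\label{prop:main}
We have $\phi(\cR(t))\asymp t$ for $t\ge2$.
\end{proposition}

\begin{proof}
The lower bound follows from Lemma \ref{lem:R}(a) with a fixed large $L$, together with Lemma \ref{lem:sub}.

For the upper bound put $Q(t)=\phi(\cR(t))/t$. If the record $k$ attains the maximum in $\cR(s)$, then $Q(s)\le CQ(k)$ by Lemma \ref{lem:sub}, because $\sigma\theta_+=1$. It is therefore enough to bound $Q(t)$ for a record $t$ at which $Q$ is at least as large as at all earlier records. For such $t$ we have $Q(s)\le CQ(t)$ on $[2,t]$. We may assume that $r=\cR(t)$ is large.

For $1\le\rho\le r$, \eqref{eq:Rdouble} provides $s\in[2,t]$ with $\cR(s)\ge\rho$ and $s\le C(\rho/r)^{\theta_-}t$. Hence
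\begin{equation}\label{eq:top}
\phi(\rho)\le sQ(s)\le C(\rho/r)^{2\kappa}\phi(r).
\end{equation}
This yields many regular scales. Put $b_i=2^{i\kappa}\phi(2^{-i}r)$ for $0\le i\le\log_2r$. By \eqref{eq:top} and Lemma \ref{lem:sub},
\[
c2^{-i}b_0\le b_i\le C2^{-i\kappa}b_0 .
\]
Given $m\le\log_2 r$, let $i$ maximize $b_i$ over $i\ge m$. Then $2^{-i}r$ is regular, and $i\le C(m+1)$.

Take $x$ and $c_0$ from Lemma \ref{lem:R}(c), and $\eps,\eta$ from Lemma \ref{lem:annulus}. Choose $M$ with $(1-\eta)^M<c_0/2$, and then a small $\lambda>0$. By the previous paragraph there are regular scales $r_1,\dots,r_M$ with
\[
r_1\le c_0r,\qquad r_{i+1}\le\lambda\eps r_i,\qquad r_M\ge cr .
\]
The probability that some edge joins $B_{r_{i+1}}(x)$ to $B_{\eps r_i}(x)^c$ for some $i$ is at most $CM\lambda^d<c_0/2$. If there is no such edge, a path from $x$ to $B_{c_0r}(x)^c$ contains edge-disjoint crossings from $B_{\eps r_i}(x)$ to $B_{r_i}(x)^c$ for all $i\le M$.

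If $t\le\eps\phi(r_M)$, Lemma \ref{lem:annulus} and the BK inequality would now give $\p(D(x,B_{c_0r}(x)^c)\le t)<c_0$. This contradicts the choice of $x$. So $t>\eps\phi(r_M)\ge c\phi(r)$.
\end{proof}

Let $\mathcal L_r(x,t)$ be the supremum of $\sum_i\min\{1,\dist(x_{i-1},x_i)/r\}$ over all paths $(x_i)$ from $x$ with at most $t$ steps. It bounds the number of edges longer than $r$ on any such path. Put $A=d/\theta_-$.

\begin{corollary}\label{cor:main}
The function $\phi$ satisfies \eqref{eq:growth}. Moreover, for $r\ge1$ and $t,u>0$:
\begin{itemize}
\item[(a)] $\|Y(x,r)\|_\psi\le C\phi(r)$;
\item[(b)] $v(u\phi(r))\le Cr^d\max\{u,u^A\}$;
\item[(c)] $\p(D(x,y)\le u\phi(r))\le Cu^d$ if $\dist(x,y)\ge r$;
\item[(d)] $\E\mathcal L_r(x,t)\le C(1+t/\phi(r))$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $t_r$ be the first element of $\{2,4,8,\dots\}$ with $\cR(t_r)\ge r$. Then $\cR(t_r)\asymp r$, and $t_r\asymp\phi(r)$ by Proposition \ref{prop:main}. So \eqref{eq:Rdouble} gives the lower bound in \eqref{eq:growth}, and Lemma \ref{lem:chain} then gives (a). We also obtain
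\[
\cR(u\phi(r))\le Cr\max\{u,u^{1/\theta_-}\}\qquad\text{if }u\phi(r)\ge2 .
\]
This implies (b). It implies (c) by Lemma \ref{lem:R}(a), the case $u\phi(r)<1$ being trivial.

For (d) we may assume $t\ge\phi(r)$. Let $j\ge t/\phi(r)$. By \eqref{eq:count} and (b), a path from $x$ with at most $t$ steps and $j$ edges longer than $r$ exists with probability at most $(Ct/(j\phi(r)))^j$. So the largest number of such edges has mean at most $Ct/\phi(r)$. We apply this also at the dyadic scales below $r$, and add $t/r$ for the unit steps:
\[
\E\mathcal L_r(x,t)\le\frac tr+\frac{Ct}{\phi(r)}+C\sum_{1\le2^k\le r}\frac{2^k}r\,\frac t{\phi(2^k)}\le\frac{Ct}{\phi(r)} .
\]
The last inequality uses $\theta_+<1$.
\end{proof}

\section{The proof of Theorem \ref{thm:all}}

The bounds \eqref{eq:growth} and the lower tail of $D$ on $G$ follow from Corollary \ref{cor:main} and Lemma \ref{lem:reduce}. It remains to treat the diameter of balls in $G$.

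By Corollary \ref{cor:main}(a) and Lemma \ref{lem:reduce}, there is $C_0\ge1$ such that
\[
Y_G(z,s)=\max_{y\in B_s(z)}D_{B_{C_0s}(z)}(z,y)
\]
satisfies $\|Y_G(z,s)\|_\psi\le C\phi(s)$ for $z\in V$ and $s\ge1$. For $4C_0\le2^k\le r$ put $s_k=2^k/(2C_0)$, and fix an $s_k/2$-net $Z_k$ of $B_r(x)$.

Given $y\in B_r(x)$, follow a geodesic of $G$ from $y$ to $x$. The part at distance between $2^k$ and $2^{k+1}$ from $y$ splits into at most $C$ pieces of length at most $s_k/2$. Each piece lies in $B_{s_k}(z)$ for some $z\in Z_k$, and $B_{C_0s_k}(z)\subset B_r(x)$ for this $z$. Therefore
\[
\|\dia(B_r(x))\|_\psi\le C+C\sum_k\Big\|\max_{z\in Z_k}Y_G(z,s_k)\Big\|_\psi\le C+C\sum_k\Big(1+\log\frac r{2^k}\Big)\phi(2^k)\le C\phi(r).
\]
This completes the proof. \qed

\begin{example}\label{ex}
Tightness can fail for a kernel that is not invariant. On $\Z$, take the kernels of \cite{B1} with parameters $\beta_0,\beta_1$ whose exponents satisfy $\theta_1<\theta_0$. Use $\beta_1$ for pairs contained in one of the intervals $[n,2n]$, $[3n,4n]$ with $n=10^k$. Use $\beta_0$ for all other pairs. With probability bounded below, an edge joins the two intervals and $D(n,3n)\le Cn^{\theta_1}$.

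On the other hand, put $m=n/20$ and consider three decreasing events. The first is that no edge longer than $m$ touches $[n/2,5n/2]$. The other two are that $D(B_m(z),B_{2m}(z)^c)\ge cn^{\theta_0}$, for $z=3n/4$ and for $z=9n/4$. Each has probability bounded below; for the last two see \cite[Section 4.3]{B1}. By Harris' inequality so does their intersection, and on it $D(n,3n)\ge cn^{\theta_0}$.
\end{example}

\section{Comparison of different kernels}

In this section we estimate how $\phi$ changes when edges are removed or added. In both cases we modify a geodesic locally. We first show that paths seldom visit places where this is expensive.

\subsection{Rare events along paths}

\begin{lemma}\label{lem:rare}
Let $(S_z)$ be countably many disjoint Borel subsets of $N$. For each $z$, let $F_z$ be an event of probability at most $q$. Assume that $F_z$ is determined by the edges inside $S_z$, independent marks on these edges, and further independent randomness used only by $z$. Assume also that
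\begin{equation}\label{eq:hyp}
\sum_z\p(D(S,S_z)\le s)\le\Delta(1+s/\tau)^A\qquad(s\ge0)
\end{equation}
whenever $S=\{x\}$ or $S$ is one of the given sets. Let $X$ be the largest number of $z$ such that $F_z$ occurs and $S_z$ is visited by a single path from $x$ with at most $t$ steps. If $q\Delta\le c$, then
\[
\E X\le C(1+t/\tau)(q\Delta)^{1/(2A)}.
\]
\end{lemma}

\begin{proof}
Suppose a path visits $j$ such sets. For each of them, take the segment of the path that ends at the first visit to this set and starts at the last earlier visit to $x$ or to another of the $j$ sets. These segments are edge-disjoint and contain no edge lying inside one of the $j$ sets. They link $\{x\}$ and the $j$ sets into a rooted tree.

There are at most $4^j$ rooted plane trees with $j$ edges. Round the lengths of the segments up to $m_it/j$, with $m_i\ge1$ and $\sum_im_i\le2j$. For fixed sets, the existence of the segments is independent of the $j$ events $F_z$. We apply the BK inequality and sum over the sets with \eqref{eq:hyp}, starting from the leaves. This gives
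\[
\p(X\ge j)\le\big(Cq\Delta(1+t/(j\tau))^A\big)^j .
\]
For $j\ge(t/\tau)(q\Delta)^{1/(2A)}$ this is at most $(C\sqrt{q\Delta})^j$. Summing over $j$ proves the lemma.
\end{proof}

\begin{corollary}\label{cor:weights}
Let $r\ge1$ and let $Z$ be an $r$-net of $N$. For $z\in Z$, let $W_z\ge0$ be determined by the marked edges inside $B_{4r}(z)$, with $\p(W_z>u)\le Ce^{-c\sqrt u}$. There is a constant $u_0$ such that, for $u\ge u_0$,
\[
\E\sup_P\sum_{z:\,P\cap B_r(z)\ne\emptyset}W_z\mathbf 1_{\{W_z>u\}}\le\frac Cu\Big(1+\frac t{\phi(r)}\Big),
\]
where $P$ ranges over the paths from $x$ with at most $t$ steps.
\end{corollary}

\begin{proof}
Split $Z$ into boundedly many classes, in each of which the balls $S_z=B_{4r}(z)$ are disjoint. Let $S\subset B_{4r}(z')$. By Corollary \ref{cor:main}(a), the increasing events $\{Y(z,4r)\le C\phi(r)\}$ and $\{Y(z',4r)\le C\phi(r)\}$ have probability at least $1/2$. Harris' inequality gives
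\[
\mu(S_z)\,\p(D(S,S_z)\le s)\le4\,\E\,\mu\{y\in S_z:D(z',y)\le s+3C\phi(r)\}.
\]
By Corollary \ref{cor:main}(b), each class satisfies \eqref{eq:hyp} with $\Delta=C$ and $\tau=\phi(r)$. Apply Lemma \ref{lem:rare} to the events $\{W_z>2^iu\}$, multiply by $2^{i+1}u$, and sum over $i\ge0$.
\end{proof}

\subsection{Removing edges}

For $k\ge1$, a pair has \emph{scale $k$} if its length lies in $(2^{k-1},2^k]$. Unit steps have scale $0$.

\begin{proposition}\label{prop:remove}
Let $J'\le J$ be admissible, with the same $\Gamma$ and with functions $\phi'$ and $\phi$. If $J'\ge(1-\eps_k)J$ on pairs of scale $k$, where $\eps_k\in[0,1]$, then
\[
\phi(2^n)\le\phi'(2^n)\le C\phi(2^n)\exp\Big(C\sum_{k\le n}\eps_k\Big).
\]
\end{proposition}

\begin{proof}
Construct $\cE'$ from $\cE$ by keeping each edge with probability $J'/J$, using independent marks. This proves the first inequality. Put $h_k=\phi'(2^k)/\phi(2^k)$. Let $\dist(x,y)=2^n$, and let $P$ be a path realizing $D^\circ(x,y)$, chosen as a function of $\cE$. The event $F$ that $P$ has at most $t=10\phi(2^n)$ steps has probability at least $9/10$.

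For an edge $e$ of scale $k$, cut a geodesic of $N$ between its endpoints into four equal pieces. Let $w(e)$ be the sum of the four corresponding distances $D^\circ$ in $\cE'$. It depends only on the position of $e$ and on marked edges of scale less than $k$.

For $z$ in a $2^k$-net, let $W_z$ be the sum of $w(e)/\phi'(2^k)$ over the edges $e\in\cE$ of scale $k$ that touch $B_{2^k}(z)$. The number of terms is Poisson with bounded mean. Given the edges of scale $k$, each term has bounded $\psi$-norm by Lemma \ref{lem:tail}. So Corollary \ref{cor:weights} applies. We use it with $u=u_0$ for the edges with $w(e)>u_0\phi'(2^k)$, and Corollary \ref{cor:main}(d) for the others. For $k\le n+1$ this gives
\[
\E\Big[\mathbf 1_F\sum_{e\in P\text{ of scale }k}w(e)\Big]\le Cth_k .
\]

The mark of $e$ is independent of $P$ and $w(e)$. Replacing each deleted edge of $P$ by its detour, we obtain
\[
\E[\mathbf 1_FD'(x,y)]\le t+Ct\sum_{k\le n+1}\eps_kh_k .
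\]
The left side is at least $c\phi'(2^n)$ by Corollary \ref{cor:main}(c). Hence
\begin{equation}\label{eq:gronwall}
h_n\le C+C\sum_{k\le n+1}\eps_kh_k .
\end{equation}
Since $h_{k+2}\le Ch_k$, it follows that $h_n\le C+C\sum_{k<n}\eps_{k+2}h_k$. The discrete Gr\"onwall inequality finishes the proof.
\end{proof}

\subsection{Adding edges}

\begin{proposition}\label{prop:add}
Let $J\le J'$ be admissible, and let $\eps_k\in[0,1]$ be nonincreasing. Suppose that, for some $k_0$ and all $k$, we have $J'\ge(1+\eps_k)J$ on pairs of length in $(2^{k_0},2^k]$. Then
\[
\phi'(2^n)\le C\phi(2^n)\exp\Big(-c\sum_{k_0\le k\le n}\eps_k\Big).
\]
\end{proposition}

\begin{proof}
Fix $x,y$ at distance $2^n$. We choose a large constant $M$ and then a large integer $m$. Let $J_1$ be admissible with $J\le J_1\le2J$, and let $m\le k\le n$. Obtain $J_2$ from $J_1$ by adding $\eps_kJ$ on pairs of length in $(2^{k-m},2^k]$. We claim that
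\begin{equation}\label{eq:gain}
\E D_2(x,y)\le(1-c\eps_k)\E D_1(x,y).
\end{equation}
The proposition follows by applying this successively for the multiples $k$ of $m$ in $[k_0+m,n]$. The resulting kernels stay below $\min\{2J,J'\}$.

Let $P$ be a $D_1$-geodesic from $x$ to $y$, and put $t=20\phi_1(2^n)$. With probability at least $9/10$, $P$ has between $ct$ and $t$ steps. All counts below are made on this event. Put $r=2^{k-m+3}$ and cut $P$ into consecutive pieces of $\tau=\lceil M\phi_1(r)\rceil$ steps. If $m$ is large, \eqref{eq:growth} shows that there are at least $ct/\tau$ complete pieces. Call a piece \emph{useful} if its endpoints are within distance $2^{k-1}$ of each other, and each endpoint $w$ satisfies $\sup_{w'\in B_r(w)}D_1(w,w')\le\tau/4$.

By Corollary \ref{cor:main}(d), the mean number of pieces that violate the first condition is at most
\[
Ct/\phi_1(2^k)\le CM2^{-m\theta_-}t/\tau .
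\]
For the second condition put $W_z=Y_1(z,2r)/\phi_1(r)$ on an $r$-net. An endpoint that violates it lies in a ball $B_r(z)$ with $W_z>M/8$. Since $P$ is a geodesic, this ball contains at most $1+2W_z/M\le10W_z/M$ endpoints. By Corollary \ref{cor:weights}, the mean number of such endpoints is at most $Ct/(M\tau)$.

So, for suitable $M$ and $m$, there are at least $ct/\tau$ useful pieces with probability at least $1/2$. The $r$-balls around the two endpoints of a useful piece contain two balls of radius $r/8$ that are more than $r/8=2^{k-m}$ apart. With conditional probability at least $c\eps_k$, one of the added edges joins them. This shortens the piece by at least $\tau/2-1$ steps. The savings from different pieces add up. Hence the mean distance drops by at least $c\eps_kt$, which proves \eqref{eq:gain}.
\end{proof}

\section{The proof of Theorem \ref{thm:power}}

We first prove a power law on the asymptotic cone of $N$, where the model is self-similar. We then transfer it to $N$ through a random map, and finally to $G$.

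The product $\delta_{1/t}(\delta_tx\cdot\delta_ty)$ is a polynomial in $x$, $y$ and $1/t$. Its limit $x*y$ as $t\to\infty$ is a group law on $\fn$ for which the $\delta_t$ are automorphisms. Put $N_\infty=(\fn,*)$. In both groups the identity is $0$, the inverse of $x$ is $-x$, and $\mu$ is a Haar measure. A norm $\|\cdot\|_*$ on $\fn_1$ defines the Carnot--Carath\'eodory length
\[
|x|_\infty=\inf\Big\{\sum_i\|z_i\|_*:\ x=z_1*\dots*z_M,\ z_i\in\fn_1\Big\}.
\]
It gives a left-invariant geodesic metric on $N_\infty$ with $|\delta_tx|_\infty=t|x|_\infty$ and $|x|_\infty\asymp\|x\|$ \cite{Pa}. By the triangle inequality, $|\cdot|_\infty$ is $1/\nu$-H\"older on bounded sets.

Fix an even, locally H\"older function $f:\fn\setminus\{0\}\to(0,\infty)$ with $f(\delta_tx)=t^{-2d}f(x)$. It defines admissible kernels on $N$ and on $N_\infty$,
\[
J_0(x,y)=f(x^{-1}y)\mathbf 1_{\{|x^{-1}y|>1\}},\qquad J_\infty(x,y)=f(x^{-1}*y)\mathbf 1_{\{|x^{-1}*y|_\infty>1\}},
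\]
with functions $\phi_0$ and $\phi_\infty$.

\subsection{The self-similar model}

\begin{lemma}\label{lem:carnot}
There is $\theta\in(0,1)$ such that $\phi_\infty(r)\asymp r^\theta$ for $r\geq 1$.
\end{lemma}

\begin{proof}
Let $r,L\ge2$ and $|y|_\infty=rL$. Let $D^r$ be the distance that allows all steps of length at most $r$ and the edges longer than $r$. By dilation invariance, $D^r(0,y)$ has the law of $D(0,\delta_{1/r}y)$.

A step of length at most $r$ can be replaced by two paths in balls of radius at most $r/2$. These are independent of the edges longer than $r$. Hence $\E D(0,y)\le2\phi_\infty(r)\,\E D^r(0,y)$. By Corollary \ref{cor:main}(c) this gives $\phi_\infty(rL)\le C\phi_\infty(r)\phi_\infty(L)$.

Conversely, put $t=10\phi_\infty(rL)$. With probability at least $9/10$ we have $D(0,y)\le t$, and then $D^r(0,y)\le1+2\mathcal L_r(0,t)$. Parts (c) and (d) of Corollary \ref{cor:main} give $\phi_\infty(L)\le C\phi_\infty(rL)/\phi_\infty(r)$.

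So $\log\phi_\infty(2^n)$ is additive in $n$ up to a bounded error. By Fekete's lemma it equals $\theta n\log2+O(1)$ for some $\theta$. By \eqref{eq:growth}, $0<\theta<1$.
\end{proof}

\subsection{A random map between $N$ and $N_\infty$}\label{sec:map}

For elements of $\fn$, the symbol $O(\cdot)$ refers to the Euclidean norm.

\begin{lemma}\label{lem:product}
If $t\ge1$ and $\sum_{i\le M}(1+\|g_i\|+\|g_i'\|)\le Ct$, then
\[
\delta_{1/t}(g_1\cdots g_M)=\delta_{1/t}(g_1'*\dots*g_M')+O\Big(\frac Mt+\sum_i\|\delta_{1/t}(g_i-g_i')\|_2\Big).
\]
\end{lemma}

\begin{proof}
Consider $Q_i=(g_1\cdots g_i)*g_{i+1}'*\dots*g_M'$. By the triangle inequality in each group, all partial products are bounded after applying $\delta_{1/t}$. On bounded sets $*$ is Lipschitz, and the rescaled law of $N$ differs from it by $O(1/t)$. Hence $\delta_{1/t}(Q_i-Q_{i-1})=O(1/t+\|\delta_{1/t}(g_i-g_i')\|_2)$. Sum over $i$.
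\end{proof}

In the rest of this section $(H,H')$ is either $(N,N_\infty)$ or $(N_\infty,N)$, and primes refer to $H'$.

\begin{lemma}\label{lem:map}
For every $R$ there is a random measure-preserving injection $\Phi$ from $B_R(0)\subset H$ to $H'$ with the following properties. Here $x,y\in B_R(0)$ and $\ell=\max\{1,\dist(x,y)\}$, and the constants, including $\alpha>0$, do not depend on $R$.
\begin{itemize}
\item[(a)] The image and the preimage of any unit ball can be covered by $C$ unit balls.
\item[(b)] $\E[\dist'(\Phi x,\Phi y)^q]\le C_q\ell^q$ for every $q\in(0,1)$.
\item[(c)] With probability at least $1-C\ell^{-\alpha}$ we have $\delta_{1/\ell}\big((\Phi x)^{-1}\Phi y\big)=\delta_{1/\ell}(x^{-1}y)+O(\ell^{-1/2})$, where each product is taken in its own group.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Tiles.} Choose a basis $(e_i)$ of $\fn$ with $e_i\in\fn_{w_i}$ and $w_1\le w_2\le\cdots$. A \emph{digit of level $0$} is a vector with all coordinates in $[0,1)$. A \emph{digit of level $k\ge1$} is a vector whose $i$-th coordinate lies in $2^{(k-1)w_i}\{0,\dots,2^{w_i}-1\}$ for each $i$. Let $T_K\subset H$ be the set of products $a_K\cdots a_1a_0$, where $a_k$ is a digit of level $k$. Its elements have length at most $C2^K$.

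The $i$-th coordinate of such a product is the sum of the $i$-th coordinates of the digits, plus a function of their earlier coordinates. That sum is the expansion of an arbitrary number of $[0,2^{Kw_i})$ in base $2^{w_i}$. By induction on $i$, the product determines its digits. Multiplying the same digits in $H'$ therefore defines a measure-preserving injection $\Phi_K:T_K\to H'$. A \emph{$k$-cell} is the set of points of $T_K$ with given digits above level $k$.

\smallskip\noindent\emph{Cells rarely cut a ball.} Let $\xi$ be uniform in $T_K$. We claim that, for $0\le j\le k\le K$,
\begin{equation}\label{eq:cut}
\p\big(B_{2^j}(\xi)\text{ is not contained in one $k$-cell}\big)\le C(1+k-j)^{\dim\fn}2^{j-k}.
\end{equation}
The first $i$ coordinates define a quotient group of $H$ in which $e_i$ is central. Let $p_i(k)$ be the probability in \eqref{eq:cut} for the projections of the ball and the cells to this quotient. Thus $p_0(k)=0$. Put $p_i(j-1)=1$ for all $i$.

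Let $m\ge j$ be the first level at which the projection of the ball to the first $i-1$ coordinates lies in one cell, and suppose $m\le k$. In the $i$-th quotient write $\xi=g\tau$, where $\tau\in T_m$ and $g$ is the product of the digits above level $m$. Along the $i$-th coordinate, the fibres of $T_m$ are intervals of length $2^{mw_i}$. So every point of the ball has the form
\[
g\,\tau'\,(b2^{mw_i}e_i)\qquad\text{with }\tau'\in T_m,\ b\in\Z .
\]
Here $|b|\le C$, because the lengths of $\tau$ and $\tau'$ and the radius of the ball are all $O(2^m)$.

The central factor adds $b$ to the integer formed by the $i$-th coordinates of $a_{m+1},\dots,a_k$. This integer is uniform on $\{0,\dots,2^{(k-m)w_i}-1\}$ given the earlier coordinates of the digits, and those determine $m$. The ball stays in one $k$-cell unless the integer is within $C$ of an end of its range. Hence
\[
p_i(k)\le p_{i-1}(k)+C\sum_{m=j}^kp_{i-1}(m-1)2^{m-k},
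\]
and \eqref{eq:cut} follows by induction on $i$.

\smallskip\noindent\emph{The map.} Take $K$ large in terms of $R$. By \eqref{eq:cut}, the event $B_R(\xi)\subset T_K$ has probability at least $1/2$. Condition on it and put $\Phi(x)=\Phi_K(\xi x)$. The map $\Phi_K$ sends $0$-cells to $0$-cells. These are disjoint, have equal measure and have bounded diameter, which gives (a).

For $x\in B_R(0)$, the density of $\xi x$ is at most twice the uniform density on $T_K$. So \eqref{eq:cut}, with $2^j\asymp\ell$, bounds the probability that $\xi x$ and $\xi y$ lie in different $k$-cells. If they lie in the same $k$-cell, then $\dist'(\Phi x,\Phi y)\le C2^k$. Summing over $k$ gives (b).

For (c) take $2^k\asymp\ell^{1+1/(4\nu)}$. With probability at least $1-C\ell^{-\alpha}$, the points $\xi x$ and $\xi y$ lie in one $k$-cell. Then $x^{-1}y$ and $(\Phi x)^{-1}\Phi y$ are products of the same $2k+2$ factors, taken in the two groups. By Lemma \ref{lem:product} they differ by $O(k2^{-k})$ after applying $\delta_{2^{-k}}$. After applying $\delta_{1/\ell}$ instead, they differ by $O((2^k/\ell)^\nu k2^{-k})=O(\ell^{-1/2})$.
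\end{proof}

\subsection{Transferring distances}

The map $\Phi$ may tear nearby points far apart, and (b) controls only moments of order less than one. This suffices because a gap of size $m$ can be repaired in far fewer than $m$ steps.

\begin{proposition}\label{prop:transfer}
We have $\phi_0\asymp\phi_\infty$.
\end{proposition}

\begin{proof}
Give $H$ and $H'$ their kernels from $\{J_0,J_\infty\}$, now called $J$ and $J'$. By symmetry it is enough to bound $h_n=\phi'(2^n)/\phi(2^n)$ from above.

Take $\Phi$ from Lemma \ref{lem:map} with $R=2^n$, independent of $\cE$. Keep each edge $\{u,w\}$ inside $B_R(0)$ with probability $\min\{1,J'(\Phi u,\Phi w)/J(u,w)\}$. Add independent edges to the images of the kept edges so as to obtain a process $\cE'$ that is Poisson with intensity $J'$ given $\Phi$. Call a step \emph{lost} unless it is a kept edge. Lemma \ref{lem:map}(c) and the H\"older continuity of $f$ show that, given $\cE$, a step of scale $k$ is lost with probability at most $C2^{-\alpha k}$, after decreasing $\alpha$.

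Let $|y|=R$, and let $P$ be a path realizing $D^\circ(0,y)$, chosen as a function of $\cE$. Let $F$ be the event that $P$ has at most $t=10\phi(R)$ steps. We repair the image of each lost step of $P$.

Fix a small $\eta>0$. For $m\in\{1,2,4,\dots\}$ let $Z_m$ be an $m$-net of $H'$, and call $z\in Z_m$ \emph{bad} if $Y'(z,2m)>m^\eta\phi'(m)$. For a lost step $\{u,w\}$ of scale $k$, let $m$ be the least power of two with $m\ge\max\{2^k,\dist'(\Phi u,\Phi w)\}$. Pick $z\in Z_m$ within distance $m$ of $\Phi u$. Then
\begin{equation}\label{eq:repair}
D'(\Phi u,\Phi w)\le2m^\eta\phi'(m)+m\mathbf 1_{\{z\text{ is bad}\}} .
\end{equation}

\emph{The first term.} Choose $q\in(\theta_+',1)$ and assume $\theta_+'+\eta<q$. By Lemma \ref{lem:sub}, H\"older's inequality and Lemma \ref{lem:map}(b),
\[
\E\big[m^\eta\phi'(m)\mathbf 1_{\{\text{lost}\}}\mid\cE\big]\le C2^{\eta k}\phi'(2^k)\,2^{-\alpha k(1-(\theta_+'+\eta)/q)}\le C2^{-\eta k}\phi'(2^k),
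\]
provided $\eta$ is small. By Corollary \ref{cor:main}(d), the mean number of steps of scale $k$ on the event $F$ is at most $Ct/\phi(2^k)$. So the first terms contribute at most $Ct\sum_{k\le n+1}2^{-\eta k}h_k$ in expectation.

\emph{The second term.} Condition on $\Phi$ and fix $m$. Split $Z_m$ into boundedly many classes in which the balls $B'_{4m}(z)$ are disjoint, and put $S_z=\Phi^{-1}(B'_{4m}(z))$. The event that $z$ is bad depends only on the marked edges inside $S_z$ and the added edges inside $B'_{4m}(z)$. By Corollary \ref{cor:main}(a) it has probability at most $Ce^{-cm^\eta}$.

By Lemma \ref{lem:map}(a), each $S_z$ is covered by $Cm^d$ sets of diameter at most $1$, and each unit ball meets boundedly many $S_z$. If $D(S,S_z)\le s$, then a whole unit ball centred in $S_z$ is reached from $S$ in $s+1$ steps. For $S$ as in \eqref{eq:hyp} it follows that
\[
\sum_z\p(D(S,S_z)\le s)\le Cm^dv(s+3)\le Cm^d(1+s)^A .
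\]
Since $P$ is a shortest path, it has at most $Cm^d$ points in each $S_z$. For large $m$, Lemma \ref{lem:rare} now shows that on $F$ the mean number of points of $P$ in sets $S_z$ with $z$ bad is at most $Ctm^{-2}$. For bounded $m$ this is trivial. Multiplying by $m$ and summing, we see that the second terms in \eqref{eq:repair} contribute at most $Ct$.

Altogether
\[
\E[\mathbf 1_FD'(\Phi0,\Phi y)]\le Ct+Ct\sum_{k\le n+1}2^{-\eta k}h_k .
\]
For large $n$ the left side is at least $c\phi'(R)$, by Lemma \ref{lem:map}(c) and Corollary \ref{cor:main}(c). So \eqref{eq:gronwall} holds with $\eps_k=2^{-\eta k}$, and $h_n$ is bounded.
\end{proof}

\subsection{Conclusion}

Let $J$ be the kernel \eqref{eq:J}. The proof of Theorem \ref{thm:all} shows that its function $\phi$ governs distances and diameters on $G$.

For part (a), take the norm $\|\cdot\|_*$ from Lemma \ref{lem:pansu} below, and put
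\[
f(x)=\beta n_0^2\mu(\Omega)^{-2}|x|_\infty^{-2d}.
\]
Let $x\in\gamma\Omega$ and $y\in\gamma'\Omega$ be at large distance $\ell$. Then $\delta_{1/\ell}(x^{-1}y)=\delta_{1/\ell}(\gamma^{-1}\gamma')+O(1/\ell)$. So \eqref{eq:orbit}, \eqref{eq:J} and Lemma \ref{lem:pansu} give
\begin{equation}\label{eq:close}
J(x,y)=J_0(x,y)\big(1+O(\eps(c\ell)+\ell^{-\alpha})\big)
\end{equation}
for some $\alpha>0$. Apply Proposition \ref{prop:remove} to $\min\{J,J_0\}\le J$ and to $\min\{J,J_0\}\le J_0$. Together with Lemma \ref{lem:carnot} and Proposition \ref{prop:transfer}, this yields
\begin{equation}\label{eq:final}
\big|\log\phi(2^n)-\theta\log2^n\big|\le C+C\sum_{0\le k\le n}\eps(2^k).
\end{equation}
This proves (a). The exponent does not depend on the choice of $\Gamma$, since \eqref{eq:final} applies for every choice to the kernel $\tilde p$ that equals $\min\{1,\beta r^{-2d}\}$ for $r\ge2$.

For (c), take $\Gamma=\Z^d$, $N=\R^d$, $\Omega=[0,1)^d$ and the given $f$. Then \eqref{eq:close} holds by H\"older continuity, and the rest of the argument is unchanged.

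For (b), the bound \eqref{eq:final} shows that $\phi(r)=r^{\theta+o(1)}$. Let $\tilde J$ be the kernel \eqref{eq:J} for $\tilde p$. Its function $\tilde\phi$ is comparable to $r^\theta$ by (a). The function $-\log(1-s)/s$ is increasing. Hence Proposition \ref{prop:add} applies with $\eps_k=c\,\eps(C2^k)$, to $\tilde J\le J$ for the plus sign and to $J\le\tilde J$ for the minus sign. Since $\sum_k\eps_k=\infty$, the ratio $\phi(r)/r^\theta$ tends to $0$ in the first case and to $\infty$ in the second. \qed

\section{Appendix: A rate in Pansu's theorem}

For Cayley graphs of nilpotent groups, Breuillard and Le Donne \cite{BL} proved a polynomial rate of convergence to the asymptotic cone. We need such a rate for the orbit length $\varrho$ in \eqref{eq:orbit}, and any positive exponent will do.

\begin{lemma}\label{lem:pansu}
There is a norm $\|\cdot\|_*$ on $\fn_1$ such that $\varrho(\gamma)=|\gamma|_\infty+O(|\gamma|_\infty^{1-1/(2\nu)})$ for $\gamma\in\Gamma$.
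\end{lemma}

\begin{proof}
Let $\bar x$ denote the $\fn_1$-component of $x$. The map $x\mapsto\bar x$ is a homomorphism for both group laws, and it sends $\Gamma$ to a lattice $\bar\Gamma$ in $\fn_1$. This lattice acts freely and cocompactly on the quotient of $\bar G$ by $\Gamma\cap[N,N]$. By Burago's theorem \cite{Bu}, an orbit metric of such an action on a geodesic space differs from a norm by a bounded amount. So there is a norm with
\[
\min\{\varrho(\gamma):\bar\gamma=z\}=\|z\|_*+O(1)\qquad(z\in\bar\Gamma).
\]
We also have $1+\varrho(\gamma)\asymp1+\|\gamma\|\asymp1+|\gamma|_\infty$.

Let $t=\varrho(\gamma)$ be large and put $M=\lceil\sqrt t\,\rceil$. Cutting a geodesic of $\bar G$ gives $\gamma=\gamma_1\cdots\gamma_M$ with $\varrho(\gamma_i)\le t/M+C$. Then $\delta_{1/t}(\gamma_i-\bar\gamma_i)=O(M^{-2})$. By Lemma \ref{lem:product},
\[
\delta_{1/t}\gamma=\delta_{1/t}(\bar\gamma_1*\dots*\bar\gamma_M)+O(t^{-1/2}).
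\]
By H\"older continuity,
\[
|\gamma|_\infty\le\sum_i\|\bar\gamma_i\|_*+Ct^{1-1/(2\nu)}\le t+Ct^{1-1/(2\nu)} .
\]

Conversely, let $t=|\gamma|_\infty$ and $M=\lceil\sqrt t\,\rceil$. Write $\gamma=x_1*\dots*x_M$ with $|x_i|_\infty=t/M$. Since $\|\bar x_i\|_*\le t/M$, there are $\gamma_i\in\Gamma$ with $\bar\gamma_i=\bar x_i+O(1)$ and $\varrho(\gamma_i)\le t/M+C$. Then $\delta_{1/t}(\gamma_i-x_i)=O(1/t)$. By Lemma \ref{lem:product}, the product $\gamma'=\gamma_1\cdots\gamma_M$ satisfies $\delta_{1/t}\gamma'=\delta_{1/t}\gamma+O(t^{-1/2})$. The rescaled laws of $N$ are uniformly Lipschitz on bounded sets, so $\delta_{1/t}(\gamma'^{-1}\gamma)=O(t^{-1/2})$. Hence $\|\gamma'^{-1}\gamma\|\le Ct^{1-1/(2\nu)}$, and
\[
\varrho(\gamma)\le\varrho(\gamma')+\varrho(\gamma'^{-1}\gamma)\le t+Ct^{1-1/(2\nu)} .\qedhere
\]
\end{proof}

\end{document}
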